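\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cI{\mathcal I}
\def\cR{\mathcal R}
\def\ft{\mathfrak t}
\def\fp{\mathfrak p}
\def\mc{\mathfrak{mc}}
\def\bi{\mathbf i}
\def\bh{\mathbf h}
\def\bff{\mathbf f}
\def\bg{\mathbf g}
\def\bp{\mathbf p}
\def\bmm{\mathbf m}
\def\bE{\mathbf E}
\def\bF{\mathbf F}
\def\rd{\mathrm d}
\DeclareMathOperator{\APT}{APT}
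\DeclareMathOperator{\Pl}{P}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Res}{Res}

\title{Sharp hierarchy bounds for strong cobordisms and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the failure of the Moreno--Zhou hierarchy functors to be monotone under strong symplectic cobordisms. The algebraic planar torsion of the concave boundary exceeds that of the convex boundary by at most a capacity of the convex boundary divided by a minimal period of the cobordism. For connected cobordisms the same holds for planarity with complex coefficients, and both bounds are sharp. In particular, finite complex planarity passes to the concave boundary with no assumption on the contributing curves. As applications, contact manifolds with finite torsion or finite complex planarity have no non-separating contact type embeddings in closed symplectic manifolds, and their strong fillings have uniformly bounded Gromov width once the contact form is fixed.
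\end{abstract}

\maketitle

\section{Introduction}

In \cite{MZ22}, Moreno and Zhou extracted two numerical invariants of a contact manifold $Y$ from its rational symplectic field theory (RSFT). The \emph{algebraic planar torsion} $\APT(Y)$ obstructs fillings when it is finite, and the \emph{planarity} $\Pl(Y)$ measures how many positive punctures are needed by rational curves through a point. Both are monotone under exact cobordisms, and neither is monotone under strong ones. The main theorem of the sequel \cite[Theorem 1.1]{MZ23} says that finiteness of $\APT$ still passes from the convex to the concave boundary of a strong cobordism. In this paper we strengthen that theorem to a sharp inequality. We also prove the corresponding inequality for planarity, where the finiteness statement itself was left open.

\subsection{Hierarchy bounds for strong cobordisms}
Contact manifolds are closed, non-empty and of dimension at least $3$. Contact forms are non-degenerate unless we say otherwise. A strong cobordism $(X,\omega)$ from $(Y_-,\alpha_-)$ to $(Y_+,\alpha_+)$ has concave boundary $Y_-$ and convex boundary $Y_+$, with $\omega=\rd(e^s\alpha_\pm)$ on collars. Consider the homomorphism
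\[
H_2(X,Y_-;\Z)\to\R,\qquad A\mapsto \int_A\omega-\int_{\partial A}\alpha_-.
\]
Let $\per(X)$ be the infimum of its positive values and $\sys(\alpha_-)$ the least period of a Reeb orbit, with $\inf\emptyset=\infty$. We set
\[
\rho(X)=\max\{\per(X),\sys(\alpha_-)\}\in(0,\infty].
\]

Planarity is a supremum over augmentations, and we write $\Pl_\C$ for the version that uses augmentations over $\C$. It dominates the versions over $\Q$ and over the rational Novikov field $\Lambda$ used in \cite{MZ23}, so that $\Pl\le\Pl_\Lambda\le\Pl_\C$. It coincides with planarity over the complex Novikov field.

For each $k\ge0$ we define two capacities $\ft_k(Y,\alpha),\fp_k(Y,\alpha)\in(0,\infty]$, which depend only on $(Y,\alpha)$. The first is finite exactly when $\APT(Y)\le k$, and is the least action of a primitive of the unit of length at most $k+1$. The second is finite exactly when $\Pl_\C(Y)\le k$, and is the least degree of a polynomial identity certifying this inequality.

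\begin{theorem}\label{thm:main}
Let $X$ be a strong cobordism from $(Y_-,\alpha_-)$ to $(Y_+,\alpha_+)$, and let $k\ge0$ be an integer.
\begin{enumerate}
\item If $\APT(Y_+)\le k$, then
\[
\APT(Y_-)\le k':=k+\left\lfloor\frac{\ft_k(Y_+,\alpha_+)}{\rho(X)}\right\rfloor
\quad\text{and}\quad \ft_{k'}(Y_-,\alpha_-)<\ft_k(Y_+,\alpha_+).
\]
\item If $X$ is connected and $\Pl_\C(Y_+)\le k$, then
\[
\Pl_\C(Y_-)\le k':=k+\left\lfloor\frac{\fp_k(Y_+,\alpha_+)}{\rho(X)}\right\rfloor
\quad\text{and}\quad \fp_{k'}(Y_-,\alpha_-)<\fp_k(Y_+,\alpha_+).
\]
For $k=0$, both conclusions hold with $k'=0$.
\end{enumerate}
\end{theorem}

Since $\rho(X)>0$, part (1) contains \cite[Theorem 1.1]{MZ23}. It also contains monotonicity under exact cobordisms, for which $\rho(X)=\infty$. If the relative periods of $X$ are integers, the bound depends on the convex boundary alone. Zhou \cite{Zhou} obtained upper bounds on $\APT(Y_-)$ for his torsion cobordisms, whose convex boundary has a special form such as $\partial(\Sigma\times\mathbb D)\#Y$, given control of the non-exactness. Here both the cobordism and its convex boundary are arbitrary.

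Part (2) is the harder statement. Moreno and Zhou expected finite planarity to pass to the concave boundary, and identified two obstacles: the cobordism maps exist only after completion, and the resulting bounds might be unbounded over the set of augmentations. They proved finiteness when the planarity of $Y_+$ comes from curves that do not depend on the augmentation \cite[Theorem 1.3]{MZ23}. That hypothesis implies $\Pl_\C(Y_+)<\infty$ (Remark \ref{rmk:simple}), so part (2) contains their theorem and confirms their expectation over $\C$. Altogether, each of the classes
\[
\{\APT<\infty\}\subset\{\Pl_\C=0\}\subset\{\Pl_\C<\infty\}
\]
is closed under passing to the concave boundary of a connected strong cobordism.

Neither error term can be reduced.

\begin{theorem}\label{thm:sharp}
Let $m\ge1$.
\begin{enumerate}
\item There is a $4$-dimensional strong cobordism $X$ with $\APT(Y_+)=0$ and
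\[
\APT(Y_-)=\lfloor\ft_0(Y_+,\alpha_+)/\rho(X)\rfloor=m.
\]
\item In every dimension $2n\ge4$ there is a connected strong cobordism $X$ with $\Pl_\C(Y_+)=1$ and
\[
\Pl_\C(Y_-)=1+\lfloor\fp_1(Y_+,\alpha_+)/\rho(X)\rfloor=m+1.
\]
\end{enumerate}
\end{theorem}

The strict inequalities in Theorem \ref{thm:main} carry information even when $Y_-=Y_+$, where a finiteness statement says nothing.

\begin{theorem}\label{thm:appl}
Let $Y$ be connected with $\APT(Y)<\infty$ or, more generally, $\Pl_\C(Y)<\infty$.
\begin{enumerate}
\item Every contact type embedding of $Y$ in a closed connected symplectic manifold is separating.
\item Every connected strong filling of $(Y,\alpha)$ has Gromov width at most $\min_k\fp_k(Y,\alpha)<\infty$.
\end{enumerate}
\end{theorem}

Separation theorems were proved by Albers, Bramham and Wendl \cite{ABW} for partially planar contact $3$-manifolds, and by Acu and Moreno \cite{AM} for iterated planar manifolds. Theorem \ref{thm:appl} holds in all dimensions and needs no semi-positivity. It applies, for example, to manifolds with Giroux torsion \cite[Theorem B]{MZ22} and to the tight non-fillable spheres of \cite[Theorem E]{Zhou}. By the cobordism in the proof of \cite[Theorem 1.6]{MZ23}, it also applies to Bourgeois manifolds with $c_1=0$.

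\subsection{Methods and coefficients}
The analytic input for Theorem \ref{thm:main} is the construction of RSFT and its cobordism maps in \cite{MZ22,MZ23}, quoted in \S\ref{s3}. Part (1) refines the weight argument of \cite{MZ23}. For part (2), we show that augmentations of order greater than $k$ come from the solutions of a system of polynomial equations. A bound on planarity is then a single finite identity, valid for all augmentations at once, and we carry this identity across the cobordism.

Several ingredients are borrowed. Generating series, the Hamilton--Jacobi equation and composition by critical values are due to Eliashberg, Givental and Hofer \cite{EGH}, and Latschev \cite{Lat} related them to $BL_\infty$ algebras. Avdek, Li and Zhou \cite{ALZ}, following a suggestion of Dimitroglou Rizell, used the Nullstellensatz to produce complex augmentations of contact homology. The capacity $\ft_0$ is the $l$-invariant studied by Melistas \cite{Mel}, and capacities defined from the RSFT of a given filling were introduced by Siegel \cite{Sie}.

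The ground field matters in part (2). Assuming only $\Pl_\Lambda(Y_+)<\infty$, we prove that each rational augmentation of $Y_-$ has finite order, but we obtain no uniform bound. An algebraic example in \S\ref{s5} shows that such a bound does not follow from the formal properties of the cobordism maps.

\section{Algebraic formalism}\label{s2}

\subsection{$BL_\infty$ algebras}
We recall the definitions of \cite[\S2]{MZ23}. Let $V$ be a $\Z/2$-graded $\Q$-vector space with an ordered homogeneous basis $\{q_\gamma\}$. We write $SV$ for its graded symmetric algebra, $\overline SV$ for the part of positive length, and $\overline B^kV=\bigoplus_{j=1}^kS^jV$. Monomials in $SV$, including $1$, are \emph{words}. The space $EV=\overline SSV$ is spanned by \emph{sentences} $w_1\odot\dots\odot w_j$, and $E^kV$ by those of length $j\le k$. Let $\pi:EV\to SV$ be the projection to length one.

A \emph{family} is a collection of linear maps $\psi^{k,l}:S^kV\to S^lV'$, for $k\ge1$ and $l\ge0$, all of one parity. Picture a word as a rooted tree whose leaves are its letters, and $\psi^{k,l}$ as a vertex with $k$ inputs and $l$ outputs. Families act on sentences in two ways. The map $\widehat p$ is the sum over all ways of attaching a single vertex to leaves of distinct words. The map $\widehat\phi$ is the sum over all ways of attaching vertices to all of the leaves without creating a cycle. In both cases each connected component gives one output word, and signs follow the Koszul rule.

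A \emph{$BL_\infty$ algebra} is an odd family $p$ with $\widehat p^{\,2}=0$. A \emph{pointed map} is an even family $p_\bullet$, acting in the first way, such that $\widehat p_\bullet$ commutes with $\widehat p$. A \emph{morphism} is an even family $\phi$ such that $\widehat\phi$ is a chain map. The \emph{torsion} is the least $k$ with $1\in\widehat p(E^{k+1}V)$.

An \emph{augmentation} over a field $K\supset\Q$ is a morphism $\epsilon$ from $V\otimes K$ to the zero space. Let $F_\epsilon$ be the family with $F^{1,1}_\epsilon=\mathrm{id}$, $F_\epsilon^{k,0}=\epsilon^k$ and no other components. Conjugation by $\widehat F_\epsilon$ turns $p,p_\bullet$ into the linearized families $p_\epsilon,p_{\bullet,\epsilon}$. The maps $p_\epsilon^{k,1}$ define a codifferential $\widehat\ell_\epsilon$ on $\overline SV\otimes K$, and the maps $p_{\bullet,\epsilon}^{k,0}$ define a chain map $\widehat\ell_{\bullet,\epsilon}$ from it to $K$. The \emph{order} of $\epsilon$ is the least $k\ge1$ such that $\widehat\ell_{\bullet,\epsilon}$ is non-zero on some cycle in $\overline B^kV\otimes K$. The torsion and the order are $\infty$ if there is no such $k$.

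We assume that each generator has an \emph{action} $\cA(\gamma)>0$, with finitely many generators below any bound. Action is extended additively to words and sentences, and we assume that $p$ and $p_\bullet$ do not increase it. An \emph{orbit set} $\Gamma$ is a finite multiset of generators in which no odd generator is repeated. It has a cardinality $|\Gamma|$, an action $\cA(\Gamma)$ and a parity $\bar\Gamma\in\{0,1\}$.

\subsection{Generating series}
Introduce variables $z_\gamma$ with the same parities as the $q_\gamma$, and put $\bi=\sum z_\gamma q_\gamma$. The \emph{series} of a family $\psi$ is
\[
[\psi](z,q)=\sum_{k,l}\frac1{k!}\psi^{k,l}(\bi^k),
\]
where the $z_\gamma$ are treated as graded scalars. Its coefficient at $z^\Gamma$ is a non-zero multiple of $\psi(q^\Gamma)$. We take $z$-derivatives from the left and $q$-derivatives from the right, so that a parity-preserving variation of the variables gives
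\begin{equation}\label{eq:chain}
\delta a=\sum\delta z_\gamma\,(\partial_{z_\gamma}a)+\sum(\partial_{q_\gamma}a)\,\delta q_\gamma.
\end{equation}
Exponentials are formed with $\odot$. The next lemma is the part of the dictionary in \cite[\S2]{Lat} that we need.

\begin{lemma}\label{lem:series}
Let $p$ be a family and $\phi$ an even family. For series $a,w$ with $a$ even, whenever the sums converge,
\begin{align*}
\pi\widehat p(e^a-1)&=[p](\partial_qa,q),& \widehat p(e^\bi-1)&=[p]\odot e^\bi,\\
\widehat\phi(e^\bi-1)&=e^{[\phi]}-1,& \pi\widehat\phi(w\odot e^\bi)&=w(z,\partial_z[\phi]).
\end{align*}
\end{lemma}

\begin{proof}
Choosing a leaf of $a$ amounts to replacing $a$ by $\sum(\partial_{q_\gamma}a)q_\gamma$, where the last factor is the chosen leaf and the rest is carried along as a scalar. This is $\bi$ with $z=\partial_qa$, which gives the first formula. The second holds because $\widehat p$ acts on some of the words and leaves the others unchanged.

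All words of $e^\bi$ have one letter. Each vertex in $\widehat\phi(e^\bi-1)$ therefore forms its own component, which gives the third formula. In a connected gluing to $w\odot e^\bi$ without cycles, each vertex meets exactly one leaf of $w$. Thus each letter $q_\gamma$ of $w$ is replaced independently by $\sum_{k,l}\frac1{k!}\phi^{k+1,l}(q_\gamma\bi^k)=\partial_{z_\gamma}[\phi]$.
\end{proof}

Applying $\pi\widehat p_\epsilon\widehat F_\epsilon=\pi\widehat F_\epsilon\widehat p$ and its pointed analogue to $e^\bi-1$, we obtain
\begin{equation}\label{eq:lin}
[p_\epsilon]=[p](z,q+\partial_z[\epsilon]),\qquad [p_{\bullet,\epsilon}]=[p_\bullet](z,q+\partial_z[\epsilon]).
\end{equation}

\subsection{Augmentations and certificates}
Let $\tau$ be an odd scalar, so $\tau^2=0$, and put $\bp=p+\tau p_\bullet$ and $\bh=[\bp]$. Let $\cR=\Q[x_\Gamma]$ be the ordinary polynomial ring with one variable for each non-empty orbit set. We give $x_\Gamma$ degree $\cA(\Gamma)$, and $\deg G$ is the largest degree of a monomial of $G\in\cR$. Define an even series $\bff$ and polynomials $E_\Gamma\in\cR$ by
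\begin{equation}\label{eq:universal}
\bff=\sum_{\Gamma\ne\emptyset}x_\Gamma\,\tau^{\bar\Gamma}z^\Gamma,\qquad
\bE:=\bh(z,\partial_z\bff)=\sum_{\Gamma\ne\emptyset}E_\Gamma\,\tau^{1-\bar\Gamma}z^\Gamma.
\end{equation}
The series $\bE$ has this form because it is odd and $\bh(0,q)=0$. Only finitely many terms contribute to each $E_\Gamma$. Set
\[
\cI_k=\{\Gamma\ne\emptyset:\ \Gamma\text{ is odd or }|\Gamma|\le k\}.
\]
Giving values in $K$ to the $x_\Gamma$ is the same as choosing an even linear form $\epsilon$ and an odd linear form $u$ on $\overline SV\otimes K$, through $\bff=[\epsilon+\tau u]$.

\begin{proposition}\label{prop:equations}
The pair $(\epsilon,u)$ solves $E_\Gamma=0$ for all $\Gamma\in\cI_k$ if and only if $\epsilon$ is an augmentation and $\widehat\ell_{\bullet,\epsilon}+u\circ\widehat\ell_\epsilon=0$ on $\overline B^kV\otimes K$. These equations have a solution in $K$ if and only if there is an augmentation over $K$ of order greater than $k$.
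\end{proposition}

\begin{proof}
Write $f=[\epsilon]$, and let $L(z,q)$ be the part of $[p](z,q+\partial_zf)$ that is linear in $q$. Since $\tau^2=0$,
\begin{equation}\label{eq:split}
\bE=[p](z,\partial_zf)+\Big(L(z,\partial_z[\tau u])+\tau[p_\bullet](z,\partial_zf)\Big).
\end{equation}
The first summand collects the odd $\Gamma$ and the second the even $\Gamma$.

By Lemma \ref{lem:series}, the first summand is $\pi\widehat\epsilon\,\widehat p(e^\bi-1)$, so it vanishes if $\epsilon$ is an augmentation. Conversely, in any graph contributing to $\widehat\epsilon\,\widehat p$, contract the $p$-vertex together with the $\epsilon$-vertices attached to its outputs. Summing over the contracted trees gives a vertex with series $[p](z,\partial_zf)$. If this series vanishes, then $\widehat\epsilon\,\widehat p=0$.

Now let $\epsilon$ be an augmentation. By \eqref{eq:lin},
\[
\widehat\ell_\epsilon(e^\bi-1)=L\odot e^\bi,\qquad \widehat\ell_{\bullet,\epsilon}(e^\bi-1)=[p_\bullet](z,\partial_zf).
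\]
Moreover $(\tau u)(q_\gamma\odot e^\bi)=\partial_{z_\gamma}[\tau u]$. Hence the second summand of \eqref{eq:split} is $\tau[u\circ\widehat\ell_\epsilon+\widehat\ell_{\bullet,\epsilon}]$, which proves the first assertion.

Finally, $\widehat\ell_{\bullet,\epsilon}$ vanishes on the cycles in $\overline B^kV\otimes K$ if and only if it equals $-u\circ\widehat\ell_\epsilon$ there for some linear form $u$. By parity, $u$ can be taken odd.
\end{proof}

\begin{definition}\label{def:cap}
A \emph{$k$-certificate} is a finite identity $1=\sum_{\Gamma\in\cI_k}G_\Gamma E_\Gamma$ in $\cR$. Its \emph{degree} is the maximum of $\deg G_\Gamma+\cA(\Gamma)$ over the non-zero $G_\Gamma$. Let $\fp_k(V)$ be the least degree of a $k$-certificate. Let $\ft_k(V)$ be the least $c$ such that $1=\widehat p(v)$ for some $v\in E^{k+1}V$ whose sentences all have action at most $c$.
\end{definition}

Each of these numbers is $\infty$ if there is nothing to minimize over. Otherwise the minimum is attained and positive, because the actions of non-empty orbit sets form a closed discrete set of positive numbers.

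\begin{corollary}\label{cor:null}
The following are equivalent.
\begin{enumerate}
\item $\fp_k(V)<\infty$.
\item Every augmentation over every field $K\supset\Q$ has order at most $k$.
\item Every augmentation over $\C$ has order at most $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{prop:equations} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. If (1) fails, the $E_\Gamma$ with $\Gamma\in\cI_k$ lie in a maximal ideal of the countable ring $\cR$. The residue field is countable of characteristic zero, so it embeds in $\C$. This gives a complex solution, and (3) fails.
\end{proof}

\begin{remark}\label{rmk:simple}
The hypothesis of \cite[Theorem 1.3, Proposition 4.7]{MZ23} asks for an orbit set $\Gamma$ with $p_\bullet^{|\Gamma|,0}(q^\Gamma)\neq0$, such that for each non-empty $S\subset\Gamma$ one has $p^{|S|,l}(q^S)=0$ for $l\ge0$ and $p_\bullet^{|S|,l}(q^S)=0$ for $l>0$. Then $E_\Gamma$ is a non-zero constant, so there is a $|\Gamma|$-certificate with a single term.
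\end{remark}

\subsection{Completions and potentials}
Let $V_\pm$ be two $BL_\infty$ algebras with pointed maps, and fix $0<\rho<\infty$. In this subsection $\Gamma$ denotes an orbit set of $V_+$ and $\Delta$ an orbit set of $V_-$. Consider monomials $T^a\tau^ix^mz^\Gamma q^\Delta$, where $a\in\R$ and $x^m$ is a monomial in $\cR_-$. To such a monomial we assign
\[
\mu=a+\cA(\Gamma)+\rho|\Gamma|,\qquad \nu=a+\cA(\Gamma)-\cA(\Delta)-\deg x^m.
\]
The first number will control lengths and the second will control degrees.

Let $\cB$ be the ring of formal $\Q$-linear combinations of these monomials having only finitely many terms with $\mu$ below any bound. We extend $\mu$ and $\nu$ to $\cB$ by taking the infimum over the terms. Both are superadditive under products, and $\cB$ is complete with respect to $\mu$. Let $\cB_0\subset\cB$ consist of the elements without $q$, and $\widehat\cR_-\subset\cB_0$ of those involving only $T$ and $x$. On $\widehat\cR_-$, the function $\mu$ is the $T$-adic valuation and $\mu\ge\nu$.

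\begin{definition}\label{def:potential}
A \emph{potential with gap $\rho$} is an even formal sum $\bF$ of rational multiples of monomials $T^a\tau^iz^\Gamma q^\Delta$, with $\Gamma$ and $\Delta$ not both empty, having the following properties. The \emph{energy} of a term is $\nu=a+\cA(\Gamma)-\cA(\Delta)$.
\begin{enumerate}
\item[(F1)] There is $\kappa\in(0,1]$ such that each term has energy at least $\kappa(\cA(\Gamma)+\cA(\Delta))$. Only finitely many terms have energy below any bound.
\item[(F2)] Each term with $\Gamma=\emptyset$ has $a\ge\rho$.
\item[(F3)] $\bh_+(z,\partial_z\bF)=\bh_-(\partial_q\bF,q)$.
\end{enumerate}
\end{definition}

Let us check that (F3) makes sense in $\cB$. A term of $\bF$ has $\mu=\nu+\cA(\Delta)+\rho|\Gamma|$. So (F1) and (F2) give $\bF\in\cB$ and
\begin{equation}\label{eq:Fbounds}
\mu(\partial_{q_\gamma}\bF)\ge\max\{\rho,\cA(\gamma)\},\qquad \mu(\partial_{z_\gamma}\bF)\ge(\kappa-1)\cA(\gamma).
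\end{equation}
Since $\bp_\pm$ do not increase action, a term of $\bh_\pm$ whose inputs have total action $b$ contributes an element with $\mu\ge\kappa b$ to (F3). Both sides therefore converge.

The following proposition pushes the universal pair $(\epsilon,u)$ forward. The pair is not required to solve any equations, and we track how the equations themselves transform.

\begin{proposition}\label{prop:push}
A potential with gap $\rho$ determines a ring homomorphism $\Phi:\cR_+\to\widehat\cR_-$ and elements $M_{\Gamma\Delta}\in\widehat\cR_-$ such that
\begin{equation}\label{eq:push}
\Phi(E^+_\Gamma)=\sum_{\Delta\ne\emptyset}M_{\Gamma\Delta}E^-_\Delta,
\end{equation}
where the sum converges $T$-adically. Moreover, for some $\eta>0$:
\begin{enumerate}
\item $\mu(\Phi(G))\ge\nu(\Phi(G))\ge-\deg G$ for $0\neq G\in\cR_+$;
\item $\nu(M_{\Gamma\Delta})\ge\cA(\Delta)-\cA(\Gamma)+\eta$;
\item $\mu(M_{\Gamma\Delta})\ge\rho(|\Delta|-|\Gamma|)-\cA(\Gamma)$;
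\item $M_{\Gamma\Delta}=0$ if $\Gamma$ is odd and $\Delta$ is even.
\end{enumerate}
\end{proposition}

\begin{proof}
By (F1), we can choose $\eta>0$ with $\nu(\bF)\ge\eta$.

\emph{Step 1: a critical point.} Consider collections $Q=(Q_\gamma)$ in $\cB_0$, indexed by the generators of $V_-$ and of the corresponding parities, with
\[
\mu(Q_\gamma)\ge0,\qquad\nu(Q_\gamma)\ge-\cA(\gamma).
\]
They form a complete metric space for the distance $\sup_\gamma\exp(-\mu(Q_\gamma-Q'_\gamma))$. The substitution $q=Q$ is a continuous homomorphism $\cB\to\cB_0$ that lowers neither $\mu$ nor $\nu$. Put $Z_\gamma=(\partial_{q_\gamma}\bF)(z,Q)$. By \eqref{eq:Fbounds} and the choice of $\eta$,
\begin{equation}\label{eq:Zbounds}
\mu(Z^\Delta)\ge\max\{\rho|\Delta|,\cA(\Delta)\},\qquad \nu(Z^\Delta)\ge\cA(\Delta)+\eta|\Delta|.
\end{equation}
Hence every power series over $\cR_-[\tau]$ in the $z$-variables of $V_-$ can be evaluated at $Z$. Since $\nu(x_\Delta)=-\cA(\Delta)$, the map $Q\mapsto(\partial_z\bff_-)(Z)$ preserves our metric space.

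If $Q$ changes by terms with $\mu\ge s$, then $Z$ changes by terms with $\mu\ge s+\rho$, and so does $(\partial_z\bff_-)(Z)$. The map is thus a contraction. Its fixed point satisfies
\begin{equation}\label{eq:crit}
Z=(\partial_q\bF)(z,Q),\qquad Q=(\partial_z\bff_-)(Z).
\end{equation}

\emph{Step 2: the critical value.} Define the even element
\[
\bg=\bF(z,Q)+\bff_-(Z)-\sum_\gamma Z_\gamma Q_\gamma\in\cB_0.
\]
The sum converges and $\nu(\bg)\ge\eta$, by \eqref{eq:Zbounds}. Differentiation in a $z$-variable of $V_+$ is continuous on $\cB$, so the chain rule applies. By \eqref{eq:chain} and \eqref{eq:crit}, the terms in $\delta\bg$ containing $\delta Z$ or $\delta Q$ cancel. Thus $\partial_z\bg=(\partial_z\bF)(z,Q)$. Substituting $q=Q$ in (F3) now gives
\begin{equation}\label{eq:defect}
\bh_+(z,\partial_z\bg)=\bh_-(Z,Q)=\bE_-(Z).
\end{equation}

\emph{Step 3: coefficients.} By parity there are unique elements $\Phi(x_\Gamma)$ and $M_{\Gamma\Delta}$ of $\widehat\cR_-$ with
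\[
\bg-\bg|_{z=0}=\sum_{\Gamma\ne\emptyset}\Phi(x_\Gamma)\tau^{\bar\Gamma}z^\Gamma,\qquad
\tau^{1-\bar\Delta}Z^\Delta=\sum_\Gamma M_{\Gamma\Delta}\tau^{1-\bar\Gamma}z^\Gamma.
\]
The first formula defines $\Phi$. The left side of \eqref{eq:defect} is then $\bE_+$ with $\Phi$ applied to its coefficients, so comparing coefficients gives \eqref{eq:push}.

From $\nu(\bg)\ge0$ we get $\nu(\Phi(x_\Gamma))\ge-\cA(\Gamma)$, which implies (1). Properties (2) and (3) follow from \eqref{eq:Zbounds}. If $\Delta$ is even, then $\tau^{1-\bar\Delta}Z^\Delta$ is divisible by $\tau$, which gives (4).
\end{proof}

\begin{proposition}\label{prop:certificate}
Suppose that there is a potential with gap $\rho$ and that $\fp_k(V_+)\le c<\infty$. Then $\fp_{k'}(V_-)<c$ for $k'=k+\lfloor c/\rho\rfloor$. If $k=0$, then $\fp_0(V_-)<c$.
\end{proposition}

\begin{proof}
Apply $\Phi$ to a $k$-certificate $1=\sum G_\Gamma E^+_\Gamma$ of degree at most $c$. We get
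\begin{equation}\label{eq:completed}
1=\sum_\Delta\widetilde G_\Delta E^-_\Delta,\qquad \widetilde G_\Delta=\sum_{\Gamma\in\cI_k}\Phi(G_\Gamma)M_{\Gamma\Delta}.
\end{equation}
Let $G'_\Delta\in\cR_-$ be the coefficient of $T^0$ in $\widetilde G_\Delta$. The $E_\Delta^-$ do not involve $T$, so \eqref{eq:completed} implies $1=\sum G'_\Delta E^-_\Delta$.

Properties (1) and (2) of Proposition \ref{prop:push} give $\nu(\widetilde G_\Delta)\ge\cA(\Delta)+\eta-c$. Whenever $G'_\Delta\ne0$, this says
\[
\deg G'_\Delta+\cA(\Delta)\le c-\eta.
\]
In particular the new identity is finite.

Suppose that $\Delta$ is even. By (4), only even $\Gamma\in\cI_k$ contribute to $\widetilde G_\Delta$, and these have $|\Gamma|\le k$. Properties (1) and (3) then give $\mu(\widetilde G_\Delta)\ge\rho(|\Delta|-k)-c$. So $G'_\Delta\ne0$ forces $|\Delta|\le k'$, and we have found a $k'$-certificate. If $k=0$, then $\cI_k$ contains no even orbit set, and $G'_\Delta=0$ for every even $\Delta$.
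\end{proof}

\section{Rational symplectic field theory}\label{s3}

\subsection{Contact manifolds and cobordism maps}
For $(Y,\alpha)$ of dimension $2n-1$, let $V_\alpha$ be generated by the good Reeb orbits, with parity $\mu_{CZ}+n-3$ and action equal to the period. By \cite[Theorem 3.2]{MZ23}, auxiliary data and a point $o\in Y$ determine a $BL_\infty$ structure $p$ and a pointed map $p_\bullet$ on $V_\alpha$. They count rational curves in the symplectization, so they do not increase action. By the same theorem, data for $\alpha$ determine data for every positive constant multiple of $\alpha$ with the same counts.

In \cite{MZ23}, a curve in a strong cobordism is weighted by $T$ to the power of its energy $\int\overline\omega$. Here $\overline\omega$ equals $\omega$ on $X$ and $\rd\alpha_\pm$ on the cylindrical ends. We take $T^{-\cA(\gamma)}q_\gamma$ as new generators and again call them $q_\gamma$. Then $p$ and $p_\bullet$ are free of $T$, and a curve in the cobordism with positive orbits $\Gamma$ and negative orbits $\Delta$ is weighted by $T^a$, where
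\begin{equation}\label{eq:exponent}
a=\int\overline\omega-\cA(\Gamma)+\cA(\Delta).
\end{equation}

\begin{theorem}[{\cite[Propositions 2.22 and 3.9]{MZ23}}]\label{thm:input}
Let $X$ be a strong cobordism, with arbitrary auxiliary data at its ends.
\begin{enumerate}
\item Virtual counts of rational curves with and without positive punctures define, respectively, an even family $\phi$ and an even element $\mc$, both with values in the Novikov completion of $SV_{\alpha_-}$. They satisfy
\[
\widehat p_-\big(\widehat\phi(v)\odot e^\mc\big)=\widehat\phi(\widehat p_+v)\odot e^\mc\qquad(v\in EV_{\alpha_+}).
\]
\item Suppose that the points $o_\pm\in Y_\pm$ are joined by a path in $X$. Counts of curves meeting the completed path define odd counterparts $\phi_\bullet$ and $\mc_\bullet$. Put $\bm\phi=\phi+\tau\phi_\bullet$ and $\bmm=\mc+\tau\mc_\bullet$. Then
\[
\pi\widehat\bp_-(e^\bmm-1)=0,\qquad \widehat{\bm\phi}\,\widehat\bp_+=\widehat{\bp}'\,\widehat{\bm\phi},
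\]
where $\bp'$ is the family $v_1\cdots v_k\mapsto\pi\widehat\bp_-(v_1\odot\dots\odot v_k\odot e^\bmm)$.
\end{enumerate}
\end{theorem}

The variable $\tau$ only abbreviates the relations of \cite{MZ23}. At $\tau=0$, the two identities in (2) are the Maurer--Cartan and morphism equations. Writing $\bp'=p'+\tau p'_\bullet$, their $\tau$-linear parts are
\[
\pi\widehat p_{\bullet,-}(e^\mc-1)=\pi\widehat p_-(\mc_\bullet\odot e^\mc),\qquad
\widehat p'_\bullet\widehat\phi-\widehat\phi\,\widehat p_{\bullet,+}=\widehat p'\widehat\phi_\bullet+\widehat\phi_\bullet\widehat p_+.
\]
These are the length-one part of the pointed Maurer--Cartan equation and the compatibility relation \cite[Definitions 2.23 and 2.11]{MZ23}. The constant terms of $\mc$ and $\mc_\bullet$ have no leaves and do not affect the validity of these identities, so we delete them.

\subsection{The potential of a strong cobordism}

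\begin{lemma}\label{lem:energy}
The terms of $[\phi]$, $[\phi_\bullet]$, $\mc$ and $\mc_\bullet$ satisfy \textup{(F1)}. Those of $\mc$ and $\mc_\bullet$ have $a\ge\rho(X)$.
\end{lemma}

\begin{proof}
By \eqref{eq:exponent}, the energy of a term is $\int\overline\omega$. A non-zero virtual count comes from a non-empty moduli space of $J$-holomorphic buildings. Choose a $1$-form $\beta$ on the completion of $X$ that equals $\alpha_+$ on the positive end and $-\alpha_-$ on the negative end. There is $\kappa\in(0,1]$ with
\[
\kappa\,|\rd\beta(v,Jv)|\le\overline\omega(v,Jv)
\]
for all tangent vectors $v$. Indeed, $\rd\beta=\pm\overline\omega$ on the ends, and $\omega$ tames $J$ on the compact part. Integrating over all levels of a building and using Stokes' theorem gives $\kappa(\cA(\Gamma)+\cA(\Delta))\le\int\overline\omega$.

An energy bound therefore leaves finitely many pairs $(\Gamma,\Delta)$. For each pair it leaves finitely many terms, because the counts lie in the Novikov completion. This proves (F1).

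If $\Gamma=\emptyset$, the building defines a class in $H_2(X,Y_-;\Z)$ with boundary $-\Delta$ and relative period $\int\overline\omega+\cA(\Delta)=a$. As $\Delta\ne\emptyset$, we have $a\ge\sys(\alpha_-)>0$, and hence also $a\ge\per(X)$.
\end{proof}

\begin{proposition}\label{prop:potential}
In the situation of Theorem \ref{thm:input}(2), the series $\bF=[\bm\phi]+\bmm$ is a potential with gap $\rho$ for every finite $\rho\in(0,\rho(X)]$.
\end{proposition}

\begin{proof}
Only (F3) remains to be checked. By Lemma \ref{lem:series} and the first identity in Theorem \ref{thm:input}(2),
\[
[\bp']=\pi\widehat\bp_-(e^{\bi+\bmm}-e^\bmm)=\bh_-(z+\partial_q\bmm,q).
\]
Now apply the second identity to $e^\bi-1$, formed in $V_{\alpha_+}$, and project by $\pi$. By Lemma \ref{lem:series}, the two sides become
\[
\pi\widehat{\bm\phi}(\bh_+\odot e^\bi)=\bh_+(z,\partial_z\bF),\qquad
\pi\widehat\bp'(e^{[\bm\phi]}-1)=\bh_-(\partial_q\bF,q).
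\]
These computations hold $T$-adically for each coefficient in $z$, which proves (F3).
\end{proof}

\section{Invariants}\label{s4}

\subsection{Algebraic planar torsion}
The invariant $\APT(Y)$ is the torsion of $V_\alpha$, and we set $\ft_k(Y,\alpha)=\ft_k(V_\alpha)$. The proofs below hold for arbitrary auxiliary data at the two ends. Independence of those data is deduced afterwards, in Proposition \ref{prop:invariance}.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Put $c=\ft_k(Y_+,\alpha_+)$. Choose $v\in E^{k+1}V_{\alpha_+}$ with $\widehat p_+v=1$ and with all sentences of action at most $c$. Let $v_0$ be the coefficient of $T^0$ in $\widehat\phi(v)\odot e^\mc$. By Theorem \ref{thm:input}(1),
\[
\widehat p_-\big(\widehat\phi(v)\odot e^\mc\big)=1\odot e^\mc.
\]
The map $\widehat p_-$ is free of $T$ and all exponents in $\mc$ are positive, so $\widehat p_-v_0=1$.

A term $T^as'$ of $\widehat\phi(v)\odot e^\mc$ arises from a sentence $s$ of $v$, some $\phi$-vertices, and $j\ge0$ factors of $\mc$. If their total energy is $\mathcal E$, then
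\[
a=\mathcal E-\cA(s)+\cA(s').
\]
Suppose that $a=0$. Then $\mathcal E\le c$, so $v_0$ is a finite sum by Lemma \ref{lem:energy}. Also $\cA(s')<c$, because $\mathcal E>0$ whenever $s'$ contains a letter.

The $\phi$-vertices together contribute at least $-\cA(s)\ge-c$ to $a$, and each factor of $\mc$ contributes at least $\rho(X)$. Hence $j\le\lfloor c/\rho(X)\rfloor$. Since $\widehat\phi$ does not increase sentence length, $s'$ has length at most $k+1+j\le k'+1$. Thus $v_0\in E^{k'+1}V_{\alpha_-}$, and both conclusions follow.
\end{proof}

\subsection{Planarity}
Let $\Pl_\C(Y)$ be the supremum of the orders of the complex augmentations of $V_\alpha$, over all points $o$ and auxiliary data, with $\sup\emptyset=0$. Let $\fp_k(Y,\alpha)$ be the maximum of $\fp_k(V_\alpha)$ as $o$ runs over one point in each component of $Y$.

\begin{proposition}\label{prop:invariance}
The numbers $\ft_k(Y,\alpha)$ and $\fp_k(Y,\alpha)$ are independent of the auxiliary data and points, and scale linearly with $\alpha$. Moreover, $\fp_k(Y,\alpha)<\infty$ if and only if $\Pl_\C(Y)\le k$, and this condition is independent of $\alpha$.
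\end{proposition}

\begin{proof}
Rescaling the form and the data multiplies all actions by a constant and preserves the counts. Let $c_1,c_2$ be the values of either number in Definition \ref{def:cap} for two choices, with base points in the same component. The cobordism $[0,s]\times Y$ from $\alpha$ to $e^s\alpha$ has $\rho=\infty$. Use the first choice at its concave end and the rescaled second choice at its convex end. The proof above, or Propositions \ref{prop:potential} and \ref{prop:certificate} with a large gap, gives $c_1\le e^sc_2$. Letting $s\to0$ and exchanging the choices shows that $c_1=c_2$.

The equivalence now follows from Corollary \ref{cor:null}. For independence of $\alpha$, apply the same argument to the part of the symplectization between one form and a large multiple of another.
\end{proof}

Corollary \ref{cor:null} also shows that planarity over any field of characteristic zero is at most $\Pl_\C$. Equality holds for the complex Novikov field, since a complex augmentation induces a filtered augmentation of the same order over it.

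\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Put $c=\fp_k(Y_+,\alpha_+)$, which is finite by Proposition \ref{prop:invariance}. Let $\rho=\rho(X)$ if this is finite, and otherwise take any finite $\rho>c$. Fix $o_+\in Y_+$. Since $X$ is connected, Proposition \ref{prop:potential} provides a potential with gap $\rho$ for every $o_-\in Y_-$. Proposition \ref{prop:certificate} gives a $k'$-certificate of degree less than $c$ for this base point, and a $0$-certificate if $k=0$. Taking the maximum over the finitely many components of $Y_-$ gives $\fp_{k'}(Y_-,\alpha_-)<c$, and hence $\Pl_\C(Y_-)\le k'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:appl}]
If $\APT(Y)<\infty$, there is no augmentation over any field, so $\Pl_\C(Y)=0$. Thus in either case $c=\min_k\fp_k(Y,\alpha)$ is finite. The minimum is attained, since the finite values lie in a closed discrete set.

Suppose that $Y$ has a non-separating contact type embedding. After a small perturbation, the induced form $\alpha$ is non-degenerate. Cutting along $Y$, as in \cite{ABW}, gives a connected strong cobordism from $(Y,\alpha)$ to itself. Theorem \ref{thm:main}(2) yields $c<c$, a contradiction.

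Suppose next that a ball of capacity $b$ embeds in a connected strong filling of $(Y,\alpha)$. For any $b'<b$, the ball contains an irrational ellipsoid whose Reeb periods all exceed $b'$. Every certificate for the boundary of this ellipsoid has degree greater than $b'$. Theorem \ref{thm:main}(2), applied to the complement of the ellipsoid, gives $b'<c$. Hence $b\le c$.
\end{proof}

\subsection{Sharpness}
We use the following known computations.
\begin{enumerate}
\item[(a)] Overtwisted manifolds have $\APT=0$, and $\Pl(S^{2n-1},\xi_{\rm std})=1$ \cite[Theorems B and L]{MZ22}.
\item[(b)] Consider an $S^1$-invariant contact structure on $\Sigma\times S^1$ whose dividing set consists of $m+1$ circles, cutting $\Sigma$ into a connected planar surface and a connected surface of genus one. It has $\APT=m$. These are examples from \cite[Theorem 4]{LW}, and the computation in RSFT is \cite[Theorem 3.17 and its proof]{MZ22}.
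\item[(c)] If $S_{m+1}$ is a sphere with $m+1$ discs removed and $n\ge2$, then the boundary of $(S_{m+1})^n$ has $\Pl=m+1$ \cite[\S1.3 and \S6]{MZ22}.
\end{enumerate}

Fix $r$ with $\frac1{m+1}<r<\frac1m$, and put $b=(m+1)r\in(1,2)$. We will construct cobordisms with $\rho\ge r$ whose convex boundary has capacity less than $b$. Both constructions start by making $m$ holes in a surface.

\begin{lemma}\label{lem:holes}
Let $S$ be a compact surface with an area form $\rd\beta$. Let $C$ be a boundary circle with $\int_C\beta=1$, and let $U$ be a collar of $C$. One can remove $m$ open discs from $U$ so that the remaining surface $S'$ carries a closed $1$-form $\sigma$, supported in $U$ and with periods in $r\Z$, for which $\beta+\sigma$ is positive along $C$ and along the new boundary circles.
\end{lemma}

\begin{proof}
Choose discs $D_j$ of area less than $r$ and disjoint arcs in $U$ from them to $C$. Let $\sigma_j$ be a closed form dual to the $j$th arc. We choose its sign so that, with the boundary orientation of $S'$, it has integral $1$ on the $j$th new circle and $-1$ on $C$. The integrals of $\beta+r\sum\sigma_j$ over these circles are $r-\int_{D_j}\rd\beta>0$ and $1-mr>0$. Adding an exact form supported near the circles makes it pointwise positive along them.
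\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
\emph{The convex boundary.} Let $\Sigma$ be a torus and $C_0\subset\Sigma$ a circle bounding a disc. Choose coordinates $(s,\varphi)$ near $C_0=\{s=0\}$, with $\varphi\in\R/\Z$, and orient $\Sigma$ by $\rd\varphi\wedge\rd s$. Extend $(1-s^2)\rd\varphi$ to a form $\beta$ on $\Sigma$ with $\rd\beta\ne0$ away from $C_0$. Let $u$ be a function that equals $s$ near $C_0$, is a non-decreasing function of $s$ on the coordinate collar, and is locally constant elsewhere. Then $\beta\wedge\rd u+u\,\rd\beta>0$, so
\[
\alpha=\beta+Nu\,\rd\theta,\qquad N>0,
\]
is a degenerate contact form on $Y_+=\Sigma\times S^1$. It is overtwisted by Giroux's criterion \cite{Gir}, since the convex torus $\Sigma\times\{0\}$ has a contractible dividing curve. By (a), $\APT(Y_+)=0$.

The Reeb field $R$ preserves $u$ and satisfies
\[
\rd\theta(R)=\frac{\rd\beta}{N(\beta\wedge\rd u+u\,\rd\beta)}.
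\]
So closed orbits outside $C_0\times S^1$ wind around $S^1$. They are non-contractible, and we fix $N$ so large that their periods exceed $3$. The torus $C_0\times S^1$ is a Morse--Bott family of contractible orbits of period $1$.

Fix a non-degenerate form $\alpha'>2\alpha$ for the same contact structure, and let $L=\max\{2,\ft_0(Y_+,\alpha')\}$. The standard Morse--Bott perturbation \cite{Bou} gives a non-degenerate form $\alpha_+=f\alpha$, with $1<f<b$, for which each orbit of period at most $L$ is of one of two kinds. Either it is non-contractible of period greater than $2$, or it covers one of two simple orbits $\gamma_h,\gamma_e$ coming from the minimum and maximum of the perturbing function on the circle of orbits. Here $\gamma_h$ is positive hyperbolic, $\gamma_e$ is elliptic, and $\cA(\gamma_h)<\cA(\gamma_e)<b$.

By Theorem \ref{thm:main}(1), $\ft_0(Y_+,\alpha_+)<L$. Taking the constant term of $\widehat p(v)=1$ shows that $p^{1,0}(q_\gamma)\ne0$ for some $\gamma$ of period at most $L$. This orbit is contractible and has $\mu_{CZ}(\gamma)=2$, the index being well defined because $\pi_2(Y_+)=0$. Covers of $\gamma_e$ have odd index, and $\mu_{CZ}(\gamma_h^j)=j\mu_{CZ}(\gamma_h)$ with $\mu_{CZ}(\gamma_h)$ even. Therefore $\gamma=\gamma_h$. As this is the shortest orbit, action and parity force $\widehat p(q_{\gamma_h})$ to be a non-zero constant. Hence $\ft_0(Y_+,\alpha_+)<b$.

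\emph{The concave boundary.} Give $(0,\infty)_t\times Y_+$ the Liouville form $\lambda=t\alpha$. Near $\{s=0\}$, the coordinates $v=t(1-s^2)$ and $w=Nts$ give $\lambda=v\,\rd\varphi+w\,\rd\theta$. Apply Lemma \ref{lem:holes} to the annulus $S=\{\frac14\le v\le1\}$ with the form $v\,\rd\varphi$, taking $C=\{v=1\}$ and $U=\{v>\frac34\}$. For small $\varepsilon>0$, the region
\[
W=\{t\le\tfrac12\}\cup\big(S'\times[-\varepsilon,\varepsilon]_w\times S^1\big)
\]
lies strictly below the graph of $f$. Extend $\sigma$ by zero over $W$. The Liouville field of $\lambda+\sigma$ is $t\partial_t$ on the first piece. On the second it is the sum of the Liouville field of $S'$ and $w\partial_w$. It points outwards along every face of $\partial W$.

Rounding the corners $S^1$-invariantly gives a contact manifold $Y_-=\Sigma'\times S^1$. Its dividing set is the zero set of $\lambda(\partial_\theta)$, which consists of $C$ and the $m$ new circles. The two sides of the dividing set are the two components of $\Sigma\setminus C_0$, each with $m$ discs removed. By (b), $\APT(Y_-)=m$.

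Perturb $Y_-$ so that $\alpha_-=(\lambda+\sigma)|_{Y_-}$ is non-degenerate, and let $X$ be the region between $Y_-$ and the graph of $f$. For $A\in H_2(X,Y_-;\Z)$,
\begin{equation}\label{eq:periods}
\int_A\rd\lambda-\int_{\partial A}\alpha_-=-\int_{\partial A}\sigma\in r\Z.
\end{equation}
Thus $\rho(X)\ge r$ and $\ft_0(Y_+,\alpha_+)/\rho(X)<m+1$. Theorem \ref{thm:main}(1) now gives
\[
m=\APT(Y_-)\le\lfloor\ft_0(Y_+,\alpha_+)/\rho(X)\rfloor\le m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Apply Lemma \ref{lem:holes} to the disc $D\subset\C$ of area $1$, and let $W\subset D^n$ be the Liouville domain $(S',\beta+\sigma)^n$ with rounded corners and non-degenerate boundary $Y_-$. Choose an irrational ellipsoid $\Omega$ containing $D^n$ in its interior, with shortest period in $(1,b)$ and all other simple periods large. Put $X=\Omega\setminus\operatorname{int}W$ and $Y_+=\partial\Omega$. Since $n\ge2$, the hypersurface $Y_-$ is connected, and so is $X$. As in \eqref{eq:periods}, $\rho(X)\ge r$.

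All generators for $Y_+$ are even, so $p=0$ and $\epsilon=0$ is an augmentation. By (a) it has order $1$, so $p_\bullet^{1,0}(q_\gamma)\ne0$ for some $\gamma$. The dimension formula gives $\mu_{CZ}(\gamma)=n+1$, so $\gamma$ is the shortest orbit. By action, the only other possible output of $p_\bullet(q_\gamma)$ is $q_\gamma$, and its moduli space has virtual dimension $2-2n\ne0$. Hence $E_{\{\gamma\}}$ is a non-zero constant. We conclude that $\Pl_\C(Y_+)=1$ and $\fp_1(Y_+,\alpha_+)<b$. By (c) and Theorem \ref{thm:main}(2),
\[
m+1=\Pl(Y_-)\le\Pl_\C(Y_-)\le1+\lfloor\fp_1(Y_+,\alpha_+)/\rho(X)\rfloor\le m+1.\qedhere
\]
\end{proof}

\section{Other coefficients and algebraic examples}\label{s5}

\subsection{Rational coefficients}
Let $\Lambda$ be the Novikov field over $\Q$. Recall from \cite{MZ23} that $\Pl_\Lambda$ is defined using filtered augmentations. In our generators, these are the augmentations for which $\epsilon(q^\Gamma)$ has valuation at least $-\cA(\Gamma)$.

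\begin{proposition}
If $X$ is a connected strong cobordism and $\Pl_\Lambda(Y_+)<\infty$, then every augmentation of $Y_-$ over $\Q$ has finite order.
\end{proposition}

\begin{proof}
If $\epsilon$ has infinite order, then $\widehat\ell_{\bullet,\epsilon}=-u\circ\widehat\ell_\epsilon$ on all of $\overline SV_{\alpha_-}$ for some odd $u$. By Proposition \ref{prop:equations}, this gives a common rational zero of all the $E_\Delta^-$. Evaluate $\Phi$ at this point. By \eqref{eq:push}, we obtain a common zero over $\Lambda$ of all the $E_\Gamma^+$, and so an augmentation of $Y_+$ of infinite order. It is filtered by Proposition \ref{prop:push}(1), a contradiction.
\end{proof}

The existence of a potential does not make these orders bounded.

\begin{example}
Let $V_+$ have even generators $t,b_n,y_n,s_{n,1},\dots,s_{n,4}$ for $n\ge1$. Add an odd generator $r_j$ for each polynomial $R_j$ in the list
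\[
b_nb_m-\delta_{nm}b_n,\qquad (1-b_1-\dots-b_n)\big(1-n^2(t^2-2)^2\big)-\sum_{i=1}^4s_{n,i}^2.
\]
Let $V_-$ have the same generators and one more even generator $w$. Define
\[
\bh_+=\sum_jz_{r_j}R_j+\tau\sum_nz_{y_n}b_n,\qquad
\bh_-=\sum_jz_{r_j}R_j+\tau\sum_nz_{y_n}z_w^nb_n.
\]
No generator is both an input and an output, so these are $BL_\infty$ algebras with pointed maps. The series
\[
\bF=Tw+\sum_nT^{-n}z_{y_n}y_n+\sum_vz_vv,
\]
where $v$ runs over the remaining generators of $V_+$, satisfies (F3). Choose actions on $V_-$ as in \S\ref{s2}, with $\cA(w)=\frac12$ and $\cA(y_n)\ge n$, and triple them on $V_+$. Then (F1) and (F2) hold with $\kappa=\frac14$ and $\rho=1$.

The linear part of an augmentation is a common zero of the $R_j$, and every common zero defines an augmentation with no higher components. Order $\Lambda$ so that $T$ is a positive infinitesimal. If all the $b_n$ vanished at a common zero over $\Lambda$, then $n^2(t^2-2)^2\le1$ for all $n$. The constant term of $t$ would be a rational square root of $2$. Hence some $b_n$ equals $1$, and the cycle $y_n$ shows that every augmentation of $V_+$ over $\Lambda$ has order $1$.

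On the other hand, for every $m$ there is a rational common zero with $b_m=1$. To find it, choose $t\in\Q$ with $m|t^2-2|\le1$ and use the four-square theorem. For the resulting augmentation of $V_-$, the series of $\widehat\ell_{\bullet,\epsilon}$ is $z_{y_m}z_w^m$, so the order is $m+1$.
\end{example}

\subsection{Torsion and the absence of augmentations}
The case $k=0$ of Theorem \ref{thm:main}(2) says that having no augmentation over any field passes to the concave boundary. This condition obstructs strong fillings. The following example shows that it is algebraically weaker than finite torsion.

\begin{example}
Let $V$ have an odd generator $r$ and an even generator $y$. Set $p^{1,2}(r)=y^2$ and $p^{2,0}(ry)=-1$, with all other structure constants zero. Then $[p]=\pm z_r(y^2-z_y)$. This series Poisson commutes with itself because $z_r^2=0$, so $\widehat p^{\,2}=0$ \cite[\S2.1]{Lat}. An augmentation would give a power series $f$ with $(\partial_{z_y}f)^2=z_y$, which is impossible over any field.

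To see that the torsion is infinite, define a linear form $\Theta$ on $EV$ as follows. It vanishes on sentences containing $r$. On $\overline S\,\Q[y]$, it is obtained by expanding in powers of $g\in\Q[y]$ and polarizing the formula
\[
\Theta(e^g-1)=\tfrac12\Res_{y=0}\frac{WW''}{W'}\,\rd y,\qquad W=g-\frac{y^3}3.
\]
Differentiating in the direction $\chi\in\Q[y]$ and integrating by parts gives
\[
\Theta(\chi\odot e^g)=\tfrac12\Res_{y=0}\frac{\chi W''}{W'}\,\rd y.
\]
In particular $\Theta(1)=1$. The map $\widehat p$ removes exactly one letter $r$, and $\widehat p(\chi r\odot e^g)=-\chi W'\odot e^g$ is annihilated by $\Theta$. Thus $\Theta\circ\widehat p=0$, and $1$ is not a boundary.
\end{example}

We do not know whether the phenomena in these two examples occur for contact manifolds.

\begin{thebibliography}{99}

\bibitem{AM} B.~Acu and A.~Moreno, \emph{Planarity in higher-dimensional contact manifolds}, arXiv:1810.11448.

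\bibitem{ABW} P.~Albers, B.~Bramham and C.~Wendl, \emph{On non-separating contact hypersurfaces in symplectic $4$-manifolds}, Algebr. Geom. Topol. 10 (2010), 697--737.

\bibitem{ALZ} R.~Avdek, Y.~Li and Z.~Zhou, \emph{Algebraic overtwistedness of contact $(+1)$-surgeries via augmented Floer theories}, arXiv:2610.19333.

\bibitem{Bou} F.~Bourgeois, \emph{A Morse--Bott approach to contact homology}, Ph.D. thesis, Stanford University, 2002.

\bibitem{EGH} Y.~Eliashberg, A.~Givental and H.~Hofer, \emph{Introduction to symplectic field theory}, Geom. Funct. Anal. (2000), Special Volume, Part II, 560--673.

\bibitem{Gir} E.~Giroux, \emph{Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001), 218--262.

\bibitem{Lat} J.~Latschev, \emph{Remarks on the rational SFT formalism}, arXiv:2212.01814.

\bibitem{LW} J.~Latschev and C.~Wendl, \emph{Algebraic torsion in contact manifolds}, with an appendix by M.~Hutchings, Geom. Funct. Anal. 21 (2011), 1144--1195.

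\bibitem{Mel} T.~Melistas, \emph{The contact Banach--Mazur distance and large scale geometry of overtwisted contact forms}, arXiv:2009.07369.

\bibitem{MZ22} A.~Moreno and Z.~Zhou, \emph{A landscape of contact manifolds via rational SFT}, arXiv:2012.04182.

\bibitem{MZ23} A.~Moreno and Z.~Zhou, \emph{RSFT functors for strong cobordisms and applications}, arXiv:2308.00370.

\bibitem{Sie} K.~Siegel, \emph{Higher symplectic capacities}, arXiv:1902.01490.

\bibitem{Zhou} Z.~Zhou, \emph{Algebraic planar torsion in contact manifolds}, arXiv:2603.06031.

\end{thebibliography}

\end{document}
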